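# Rank two Heegaard Floer homology without fibredness detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden and Ni proved that zero-surgery on the trefoil is the only closed irreducible 3-manifold with $b_1>0$ and $\widehat{HF}$ of rank two. Their proof rests on the Ai–Ni theorem that twisted Floer homology detects torus bundles, and on a vanishing result for the $U$-action. We give a proof that needs neither. The fibration comes from an elementary criterion involving only the Thurston norm.

## 1. Introduction

All 3-manifolds are connected and oriented. Homology has integer coefficients unless stated otherwise.

**Theorem** (Hedden–Ni [HN, Theorem 1.1]). *Let $Y$ be a closed irreducible 3-manifold with $b_1(Y)>0$. If $\operatorname{rank}\widehat{HF}(Y)\le 2$, then $Y$ is homeomorphic, up to orientation, to the zero-surgery $S^3_0(3_1)$ on the trefoil.*

### The known proof

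The only proof I know of is the original one. It uses Thurston norm detection to find a nonseparating torus $T\subset Y$. Its main step, that $T$ is a fibre, relies on two further results.

1. The action of $U$ on twisted $HF^+(Y)$ is zero. For this, [HN] appeals to the techniques of Lekili [L].
2. If twisted $HF^+(Y)$ has rank one, then $T$ is a fibre. This is the main theorem of Ai–Ni [AN]; the monopole version is [KM1, Theorem 42.7.1].

To prove the second result, Ai and Ni identify the Euler characteristic of twisted $HF^+$ with Turaev torsion and deduce that $Y$ cut along $T$ is a homology product. Following Ghiggini [G], they then construct two taut foliations from sutured decompositions and compare the associated contact invariants through a sequence of contact surgeries.

### What is new

We replace both results by the following criterion. Its proof uses only the Smith normal form of a $2\times2$ matrix, convexity of the Thurston norm, and cut-and-paste topology.

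**Proposition.** *Let $Y$ be a closed irreducible 3-manifold with $H_1(Y)\cong\mathbb Z$, and let $T\subset Y$ be a nonseparating torus. Suppose that every oriented manifold obtained by cutting $Y$ along $T$ and regluing has identically zero Thurston norm. Then $Y$ fibres over the circle with fibre $T$.*

To apply it, we prove $H_1(Y)\cong\mathbb Z$ at the outset by a short algebraic argument. This also removes the case analysis by Betti number in [HN] and the computation of $\widehat{HF}(T^3)$. We then observe that nonzero Thurston norm forces twisted $\widehat{HF}$ to have rank at least four *for every twisting*, whereas regluing along $T$ preserves the twisted rank.

Every Floer-theoretic fact we quote is already used in [HN] or [AN]. The deepest is Thurston norm detection, and we need it only for surfaces of genus at least two. Beyond the quoted facts, the argument involves no $HF^+$, Turaev torsion, sutured manifolds, foliations or contact structures.

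Some ideas are borrowed. Invariance under regluing is due to Ai–Peters [AP]; see also [AN, Corollary 2.3]. Regluing to close up a surface, and using annuli to recognise a product, appear in [G] and [AN], and in the sutured setting in [KM2]. The count $2+2=4$ in Lemma 2 and the final trace computation follow [HN].

## 2. Quoted facts

Let $X$ be a closed 3-manifold with a $\mathrm{Spin}^c$ structure $\mathfrak s$. We use the fully twisted complexes of [OS1, §8], with the standard orientation convention.

The complex $\underline{CF}^-(X,\mathfrak s)$ is finitely generated and free over $\mathbb Z[H^1(X)][U]$. Setting $U=0$ gives $\underline{\widehat{CF}}$, and inverting $U$ gives $\underline{CF}^\infty$. The augmentation $\mathbb Z[H^1(X)]\to\mathbb Z$ gives the untwisted complexes. When $\mathfrak s$ is torsion, there is a relative $\mathbb Z$-grading in which $U$ has degree $-2$ and the group ring has degree $0$.

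Let $\Lambda$ be the universal Novikov field over $\mathbb R$, with variable $t$. A class $\omega\in H_1(X;\mathbb R)$ gives a ring map $\mathbb Z[H^1(X)]\to\Lambda$ by $e^\eta\mapsto t^{\eta(\omega)}$. Denote the resulting module by $\Lambda_\omega$, and put
$$r(X,\mathfrak s,\omega)=\dim_\Lambda H_*\big(\underline{\widehat{CF}}(X,\mathfrak s)\otimes\Lambda_\omega\big),\qquad r(X,\omega)=\sum_{\mathfrak s}r(X,\mathfrak s,\omega).$$
In particular, $r(X,0)=\operatorname{rank}\widehat{HF}(X)$.

Call $\omega_0$ *generic* if it is injective as a map $H^1(X)\to\mathbb R$. Generic classes are dense, and for them the ring map is injective. So a minor of the differential that is nonzero for some $\omega$ is also nonzero for $\omega_0$. Hence
$$r(X,\mathfrak s,\omega_0)\le r(X,\mathfrak s,\omega)\qquad\text{for generic }\omega_0\text{ and all }\omega. \tag{1}$$

We use the following published results.

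**(A) Euler characteristic** [OS1, Proposition 5.1]. If $b_1(X)>0$, then $\widehat{CF}(X,\mathfrak s)$ has Euler characteristic zero. In particular, every $r(X,\mathfrak s,\omega)$ is even.

**(B) Twisted $HF^\infty$** [OS1, Theorem 10.12]. If $\mathfrak s$ is torsion, then $\underline{HF}^\infty(X,\mathfrak s)\cong\mathbb Z[U,U^{-1}]$, with $H^1(X)$ acting trivially.

**(C) Norm detection** ([OS3], in the form [N, Theorem 3.6]). Let $X$ be irreducible, and let $F\subset X$ be a connected oriented norm-minimising surface of genus $g\ge2$. For every $\omega$ in some nonempty open subset of $H_1(X;\mathbb R)$, there is an $\mathfrak s$ with $\langle c_1(\mathfrak s),[F]\rangle=2g-2$ and $r(X,\mathfrak s,\omega)>0$.

**(D) Exact triangle** [AP, Theorem 3.1]. Let $c\subset X$ be a framed knot and $\gamma$ a loop disjoint from it. The groups $\underline{\widehat{HF}}(\,\cdot\,;\Lambda_\gamma)$ of $X$ and of the surgeries $X_0(c)$ and $X_1(c)$ form an exact triangle.

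**(E) Spheres** [N, Lemma 3.3]. If a loop $\gamma$ has nonzero intersection number with an embedded sphere in $X$, then $r(X,\gamma)=0$.

**(F) One computation** [OS2, §8]. Zero-surgery on the figure-eight knot has $\widehat{HF}$ of rank four.

We also use that the Thurston norm $\|\cdot\|$ on $H_2(M,\partial M)$ is a seminorm for every compact 3-manifold $M$ [T].

## 3. Three Floer-theoretic lemmas

**Lemma 1.** *If $Y$ is closed, $b_1(Y)>0$ and $\operatorname{rank}\widehat{HF}(Y)\le2$, then $H_1(Y)\cong\mathbb Z$.*

*Proof.* Let $(R,\mathfrak m)$ be the localisation of $\mathbb Q[H^1(Y)]$ at the augmentation ideal. It is a local domain with $\dim_{\mathbb Q}\mathfrak m/\mathfrak m^2=b_1(Y)$. For torsion $\mathfrak s$, let $C=\underline{CF}^-(Y,\mathfrak s)\otimes R$. Localisation is exact, so (B) gives
$$H_*(C[U^{-1}])\cong (R/\mathfrak m)[U,U^{-1}]. \tag{2}$$

By homogeneity, each matrix entry of the differential has the form $fU^k$ with $f\in R$. It is therefore either a unit or an element of $(\mathfrak m,U)$. Cancel unit entries one at a time until none remain. This preserves the graded homotopy type of $C$. The differential now vanishes modulo $(\mathfrak m,U)$, so $C$ has exactly $\operatorname{rank}\widehat{HF}(Y,\mathfrak s)$ generators.

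This number is positive by (2) and even by (A). So it equals two, and $Y$ has only one torsion $\mathrm{Spin}^c$ structure. Thus $H_1(Y)$ is torsion-free.

By (A), the two generators $x,y$ have opposite parity, so $\partial x=uy$ and $\partial y=vx$ with $uv=0$. Since $R[U]$ is a domain, we may assume that $v=0$ and $u=fU^k$. The annihilator of $H_*(C[U^{-1}])$ in $R$ is then $(f)$. By (2), $\mathfrak m=(f)$, so $b_1(Y)=1$. ∎

**Lemma 2.** *If $X$ is closed and irreducible and its Thurston norm is not identically zero, then $r(X,\omega)\ge4$ for every $\omega$.*

*Proof.* Choose a norm-minimising surface of positive norm, and let $F$ be a component of genus $g\ge2$. Then $F$ is itself norm-minimising. The open set in (C) contains a generic class. By (1), there is therefore an $\mathfrak s_+$ with $\langle c_1(\mathfrak s_+),[F]\rangle=2g-2$ and $r(X,\mathfrak s_+,\omega)>0$ for every $\omega$.

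The same argument for $-F$ gives an $\mathfrak s_-$ with evaluation $2-2g$ on $[F]$, so $\mathfrak s_-\ne\mathfrak s_+$. By (A), each contributes at least two. ∎

Now let $T$ be a nonseparating torus in a closed irreducible manifold $Y$, and identify $T$ with $\mathbb R^2/\mathbb Z^2$. Cutting along $T$ gives a manifold $M$ with oriented boundary $T_+\sqcup -T_-$, where $T_\pm$ are copies of $T$. For $\varphi\in SL_2(\mathbb Z)$, let $Y_\varphi$ be obtained by gluing $T_+$ to $T_-$ by $\varphi$.

Compressing $T$ would give a nonseparating sphere in $Y$, so $T$ is incompressible. Hence $M$ is irreducible with incompressible boundary. It follows that every $Y_\varphi$ is irreducible and contains $T$ as an incompressible torus.

**Lemma 3** (after [AP]). *Let $\gamma\subset Y$ be a loop meeting $T$ once, transversely. For every $\varphi$ there is an $\omega$ with $r(Y_\varphi,\omega)=r(Y,\gamma)$.*

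*Proof.* Up to isotopy, $\varphi$ is a product of Dehn twists and their inverses along essential curves missing $\gamma\cap T$. The loop $\gamma$ persists through these regluings. Two consecutive manifolds in the sequence are, in some order, $X$ and $X_1(c)$, where $c\subset T$ has the framing given by $T$.

In $X_0(c)$, the annulus obtained by cutting $T$ along $c$ caps off to a sphere meeting $\gamma$ once. By (D) and (E), $r(X,\gamma)=r(X_1(c),\gamma)$. ∎

## 4. Proof of the Proposition

This section uses no Floer homology. We keep the notation $M,T_\pm,Y_\varphi$ and show that $M\cong T\times I$.

Put $H=H_2(M,\partial M)$. For $h\in H$, write its boundary as $a(h)$ on $T_+$ and $-b(h)$ on $T_-$, where $a(h),b(h)\in\mathbb Z^2$. The boundaries of two classes have intersection number zero in $\partial M$, so
$$a(h)\cdot a(h')=b(h)\cdot b(h'), \tag{3}$$
where the dot is the intersection form on $T$.

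By excision, $H\cong H_2(Y_\varphi,T)$, and there is an exact sequence
$$H_2(T)\to H_2(Y_\varphi)\to H\xrightarrow{\ \varphi a-b\ }H_1(T)\to H_1(Y_\varphi). \tag{4}$$
Since $H_1(Y)\cong\mathbb Z$ and some loop meets $T$ once, intersection with $T$ is an isomorphism $H_1(Y)\to\mathbb Z$, and $[T]$ generates $H_2(Y)$. So for $\varphi=1$ the first map in (4) is onto and the last is zero. Therefore
$$a-b\colon H\to\mathbb Z^2\quad\text{is an isomorphism.} \tag{5}$$
In particular, $(a,b)$ identifies $H\otimes\mathbb Q$ with a two-dimensional subspace $L\subset\mathbb Q^2\oplus\mathbb Q^2$.

**Step 1. $L$ is spanned by pairs $(\alpha,\beta)$ in which both $\alpha$ and $\beta$ are primitive vectors of $\mathbb Z^2$.**

Suppose first that $L$ is the graph of a linear map $P\colon\mathbb Q^2\to\mathbb Q^2$. By (3), $\det P=1$. The Smith normal form of an integer multiple of $P$ gives bases $e_1,e_2$ and $f_1,f_2$ of $\mathbb Z^2$, and coprime positive integers $p,q$, such that
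$$Pe_1=\tfrac pq f_1,\qquad Pe_2=\tfrac qp f_2.$$
The two pairs $(qe_1\pm pe_2,\ pf_1\pm qf_2)$ are as required.

Otherwise $L$ contains some $(0,\beta)$ with $\beta$ primitive. By (3), the second coordinate of every element of $L$ is a multiple of $\beta$. So $L$ also contains some $(\alpha,0)$ with $\alpha$ primitive. The two pairs $(\alpha,\pm\beta)$ are as required.

**Step 2. The Thurston norm of $M$ is identically zero.**

Take a pair $(\alpha,\beta)$ from Step 1, and a class $h\in H$ for which $(a(h),b(h))$ is a nonzero multiple of it. Both vectors are primitive, so some $\varphi\in SL_2(\mathbb Z)$ sends $\alpha$ to $\beta$. By (4), $h$ comes from a class in $H_2(Y_\varphi)$.

By hypothesis, that class is a sum of classes of embedded spheres and tori. As $Y_\varphi$ is irreducible, spheres and compressible tori are null-homologous, and we discard them. By the usual innermost disc argument, each remaining torus can be isotoped to meet $T$ only in curves essential in both. Cutting along $T$ then expresses $h$ as a sum of classes of annuli and tori, so $\|h\|=0$.

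These classes $h$ span $H\otimes\mathbb Q$ by Step 1, and $\|\cdot\|$ is a seminorm. Hence it vanishes on $H$.

**Step 3. There are two annuli joining $T_+$ to $T_-$ whose slopes differ on both tori.**

By Step 2, $H$ is generated by properly embedded spheres, tori, discs and annuli. Consider their images under $a-b$, reduced mod 2.

Closed surfaces map to zero. Since $\partial M$ is incompressible, so do discs and annuli with an inessential end. An annulus with two essential ends on the same torus has parallel ends, so it also maps to zero mod 2.

By (5), there must therefore be annuli $A,A'$, each with one essential end on each torus, whose images are linearly independent mod 2. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the corresponding pairs. All four vectors are primitive, and $\alpha\cdot\alpha'=\beta\cdot\beta'$ by (3).

If this number were zero, then $\alpha'=\pm\alpha$ and $\beta'=\pm\beta$. This would give $\alpha-\beta\equiv\alpha'-\beta'\pmod 2$, contradicting independence. So the slopes differ on both tori.

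**Step 4. $M$ is a product.**

This step is standard. Make $A$ and $A'$ transverse, with straight circles as their ends. On each of $T_\pm$, all intersection points of these circles have the same sign. The endpoints of an arc of $A\cap A'$ have opposite signs in $\partial M$, so every such arc runs from $T_+$ to $T_-$. There is at least one arc, by Step 3.

A circle of $A\cap A'$ misses these arcs, so it bounds a disc in both annuli. Since $M$ is irreducible, we can remove all such circles by an isotopy.

The arcs now cut both annuli into rectangles. So a regular neighbourhood $N$ of $A\cup A'$ is a product $S\times I$ whose two ends are $N\cap T_\pm$. Two straight circles of different slopes cut a torus into discs. Hence each annulus of $\partial S\times I$, together with one complementary disc in each of $T_\pm$, forms a sphere.

Each such sphere bounds a ball in $M$. The ball lies on the side away from $N$, because the other side contains the rest of $\partial M$. Extending the product structure over these balls gives $M\cong T\times I$. ∎

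## 5. Proof of the Theorem

By Lemma 1, $H_1(Y)\cong\mathbb Z$. By Lemma 2 with $\omega=0$, the Thurston norm of $Y$ vanishes. Since $Y$ is irreducible and $H_2(Y)\neq0$, it contains a nonseparating torus $T$.

Let $\gamma$ be a loop meeting $T$ once. Its class is generic because $b_1(Y)=1$. By Lemma 3 and (1), for every $\varphi$ there is an $\omega$ with
$$r(Y_\varphi,\omega)=r(Y,\gamma)\le r(Y,0)\le2 .$$
By Lemma 2, every $Y_\varphi$ has identically zero Thurston norm. By the Proposition, $Y$ is a torus bundle.

Let $B\in SL_2(\mathbb Z)$ be its monodromy. Since $H_1(Y)\cong\mathbb Z\oplus\operatorname{coker}(B-I)$, we have
$$2-\operatorname{tr}B=\det(B-I)=\pm1,$$
so $\operatorname{tr}B$ is $1$ or $3$.

It is classical that there are exactly three such conjugacy classes in $SL_2(\mathbb Z)$. Under $B\mapsto(v\mapsto v\cdot Bv)$, they correspond to the two classes of integral binary quadratic forms of discriminant $-3$ (one of each sign) and the single class of discriminant $5$. They are the monodromies of the zero-surgeries on the two trefoils and on the figure-eight knot. The last is excluded by (F). Hence $Y\cong\pm S^3_0(3_1)$. ∎
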